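\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gg}{\mathcal G}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\title{Homogeneous partitions of hereditary classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semi-algebraic and distal-defined graphs satisfy a strong form of Szemer\'edi's
Regularity Lemma: polynomially many parts suffice to make almost all pairs of
parts complete or edgeless. We study when such homogeneous partitions exist and
how large they must be. A class defined by finitely many forbidden induced
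subgraphs admits them exactly when six variants of a forest are forbidden. For a
hereditary class that admits them, the number of parts is at most exponential,
and every rate of growth from polynomial to exponential occurs, already for
nowhere dense classes. Exponentially many parts are needed even for the class
that excludes a certain tree and its bipartite complement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Homogeneous partitions}
Szemer\'edi's Regularity Lemma \cite{sz} splits any graph into boundedly many
parts so that most pairs of parts look random. In restricted classes one can ask
for pairs in which nothing random is left. A pair $(A,B)$ of disjoint vertex
sets is \emph{homogeneous} if all or none of the edges between $A$ and $B$ are
present. The pair $(A,A)$ is homogeneous if $A$ is a clique or an independent
set. We use the terminology of Jiang, Ne\v set\v ril, Ossona de Mendez and
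Siebertz \cite{JNOS}.

\begin{definition}
A partition $V_1,\dots,V_k$ of the vertex set of an $n$-vertex graph is
\emph{$\epsilon$-nice} if
\[
\sum_{(V_i,V_j)\text{ not homogeneous}}|V_i|\,|V_j|<\epsilon n^2,
\]
the sum being over ordered pairs. For a class $\Cc$, let $M_\Cc(\epsilon)$ be the
least $k$ such that every graph in $\Cc$ has an $\epsilon$-nice partition with at
most $k$ parts, and let $M_\Cc(\epsilon)=\infty$ if there is no such $k$.
\end{definition}

The function $M_\Cc$ is finite for semi-algebraic classes \cite{APPRS}. It is
polynomial in $1/\epsilon$ for these classes \cite{FPS16} and, more generally,
for classes defined in a distal structure \cite{CS}. In \cite{JNOS} polynomial
bounds are obtained for many classes from the theory of sparsity, including all
classes of structurally bounded expansion. The same paper constructs a nowhere
dense class with $M_\Cc=\infty$. Fox, Pach and Suk \cite{FPS23} proved that
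$M_\Cc$ is finite for intersection graphs of pseudo-segments. They also showed
that, for a hereditary class, finiteness of $M_\Cc$ is equivalent to a Ramsey
property, which they call the mighty Erd\H os-Hajnal property.

This leaves two basic questions. Which classes have homogeneous partitions? When
such partitions exist, is their size always polynomial, as it is in the regularity
lemmas for bounded VC-dimension, for stable graphs and for distal-defined graphs?

\subsection*{Forbidden subgraphs and growth rates}
The closest results on the first question concern forests. Chudnovsky, Scott,
Seymour and Spirkl \cite{CSSS} proved that a graph excluding a forest and the
complement of a forest has a homogeneous pair of linear size. This does not give
homogeneous partitions, for which such a pair is needed between any two
prescribed sets. Scott, Seymour and Spirkl \cite{SSS} proved the bipartite
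analogue, which settles the question for classes defined by finitely many
excluded \emph{semi-induced} bipartite graphs. Forbidden induced subgraphs behave
differently. For example, line graphs have homogeneous partitions, although they
contain every forest as a semi-induced subgraph.

For Szemer\'edi's original notion of regularity, the growth rates are known. Terry
\cite{Terry} showed that in a hereditary class the number of parts is constant,
polynomial or of tower type, with nothing in between.

\subsection*{Our results}
Let $F$ be a bipartite graph with sides $X,Y$, and let
$\tau=(\alpha,\beta,\gamma)\in\{0,1\}^3$. The \emph{$\tau$-flip} of $F$ is
obtained by making $X$ a clique if $\alpha=1$, making $Y$ a clique if $\beta=1$,
and complementing the edges between $X$ and $Y$ if $\gamma=1$. Up to exchanging
the sides there are six kinds of flips. Our first theorem answers the first
question for all finitely defined classes.

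\begin{theorem}[Regularity for finitely defined classes]\label{thm:fd}
Let $\Cc$ be the class of graphs with no induced subgraph in a finite set
$\mathcal F$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $M_\Cc(\epsilon)$ is finite for every $\epsilon>0$;
\item there is $C$ such that $M_\Cc(\epsilon)\le 2^{\epsilon^{-C}}$ for all
$\epsilon\le 1/2$;
\item for every $\tau$, the set $\mathcal F$ contains a $\tau$-flip of a forest.
\end{enumerate}
If these conditions fail, then there are $c>0$ and arbitrarily large graphs
$G\in\Cc$ in which every $\frac14$-nice partition has at least $|G|^c$ parts.
\end{theorem}

The answer to the second question is negative. The next theorem determines the
range of $M_\Cc$ and shows that, up to a polynomial change of $\epsilon$, there is
no jump between polynomial and exponential growth.

\begin{theorem}[Growth of homogeneous partitions]\label{thm:growth}
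For every hereditary class $\Cc$ one of the following holds:
\begin{enumerate}[\rm(a)]
\item $M_\Cc$ is bounded;
\item $\lfloor\epsilon^{-1/4}\rfloor\le M_\Cc(\epsilon)\le 2^{\epsilon^{-C}}$ for
some $C$ and all $\epsilon\le1/2$;
\item $M_\Cc(\epsilon)=\infty$ for all $\epsilon\le 1/4$.
\end{enumerate}
Conversely, let $f\colon[1,\infty)\to[1,\infty)$ be non-decreasing with
$f(x)\le x$. Then there are a monotone nowhere dense class $\Cc$ and constants
$c,C>0$ such that, for all sufficiently small $\epsilon$,
\[
(1/\epsilon)^{c f(\epsilon^{-c})}\le M_\Cc(\epsilon)\le
(1/\epsilon)^{C f(\epsilon^{-C})}.
\]
\end{theorem}

The exponential bound in Theorem~\ref{thm:fd} cannot be avoided either. Let $T^*$
be the tree of radius $6$ in which all leaves are at distance $6$ from the centre
and all other vertices have degree $4$.

\begin{theorem}[An exponential class]\label{thm:tree}
Let $\Cc$ be the class of graphs containing neither $T^*$ nor its bipartite
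complement as a semi-induced subgraph. There is $C$ such that, for all
sufficiently small $\epsilon$,
\[
2^{\epsilon^{-1/2}/50}\le M_\Cc(\epsilon)\le 2^{\epsilon^{-C}}.
\]
\end{theorem}

In particular, this finitely defined class has homogeneous partitions but is not
distal-defined.

Section~\ref{sec:general} gives the general bounds. Theorem~\ref{thm:fd} is
proved in Sections~\ref{sec:rainbow} and~\ref{sec:fd}. The lower bounds come from
random lifts of point-line incidence graphs, which are studied in
Section~\ref{sec:lifts} and applied in Sections~\ref{sec:nd} and~\ref{sec:tree}.

\part{Preliminaries and general bounds}

\section{Graph theoretic background}

Graphs are finite and simple. We write $[k]=\{1,\dots,k\}$, and $N(Z)$ for the
set of vertices with a neighbour in $Z$. Two sets are \emph{anticomplete} if no
edge joins them. A class is \emph{hereditary} if it is closed under induced
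subgraphs, and \emph{monotone} if it is closed under subgraphs. It is
\emph{nowhere dense} if for every $r$ there is $s$ such that no member contains
a subdivision of $K_s$ with at most $r$ new vertices on each edge.

A \emph{bigraph} is a bipartite graph with designated non-empty sides $X,Y$.
Copies of bigraphs are induced and respect the sides. For disjoint vertex sets
$A,B$ of a graph $G$, the \emph{semi-induced} subgraph $G[A,B]$ is the bigraph
formed by the edges between $A$ and $B$. Following \cite{SSS}, a bigraph is
\emph{$\epsilon$-sparse} if every vertex is adjacent to less than an
$\epsilon$-fraction of the opposite side. It is \emph{$\epsilon$-coherent} if, in
addition, there are no anticomplete sets $X'\subseteq X$ and $Y'\subseteq Y$ with
$|X'|\ge\epsilon|X|$ and $|Y'|\ge\epsilon|Y|$. We use four known results.

\begin{theorem}[\cite{CSSS}]\label{thm:csss}
For every forest $F$ there is $\delta>0$ such that every graph on $n\ge2$
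vertices with no induced $F$ and no induced complement of $F$ has a homogeneous
pair of disjoint sets, each of size at least $\delta n$.
\end{theorem}

\begin{theorem}[\cite{LS,BLLPT}]\label{thm:vc}
If a hereditary class omits a bipartite graph, a co-bipartite graph and a split
graph, then it has bounded VC-dimension. In particular, some bigraph is not a
semi-induced subgraph of any of its members.
\end{theorem}

\begin{theorem}[Erd\H os, Hajnal and Pach; see {\cite[2.1]{SSS}}]\label{thm:ehp}
For every bigraph $H$ and every $\epsilon>0$ there is $\delta>0$ with the
following property. Every bigraph with sides $A,B$ and no copy of $H$ has sets
$X\subseteq A$ and $Y\subseteq B$, with $|X|\ge\delta|A|$ and $|Y|\ge\delta|B|$,
such that the bigraph between $X$ and $Y$, or its bipartite complement, is
$\epsilon$-sparse.
\end{theorem}

\begin{theorem}[\cite{FPS16,CS}]\label{thm:sa}
For every semi-algebraic class $\Cc$ of bounded description complexity there is
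$C$ such that $M_\Cc(\epsilon)\le\epsilon^{-C}$ for all $\epsilon\le1/2$.
\end{theorem}

\section{Homogeneous pairs and homogeneous partitions}\label{sec:general}

A class has the \emph{mighty Erd\H os-Hajnal property} if there is $\delta>0$
such that, for any two disjoint vertex sets $A,B$ of the same size in one of its
graphs, there is a homogeneous pair $A'\subseteq A$, $B'\subseteq B$ with
$|A'|,|B'|\ge\delta|A|$. The following two lemmas are the argument of
\cite[Theorem~2.2]{FPS23}, with a more economical count in the second one.

\begin{lemma}\label{lem:pair}
Let $V(G)$ be the disjoint union of sets $A$ and $B$ of size $n$. If $G$ has a
$\frac14$-nice partition with $k$ parts, then there is a homogeneous pair
$A'\subseteq A$, $B'\subseteq B$ with $|A'|,|B'|\ge n/(2k^2)$.
\end{lemma}

\begin{proof}
Fewer than $n^2$ ordered pairs of vertices lie in non-homogeneous pairs of parts.
By symmetry, fewer than $n^2/2$ of them belong to $A\times B$. Hence some
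homogeneous pair $(V_i,V_j)$ satisfies $|V_i\cap A|\,|V_j\cap B|\ge n^2/(2k^2)$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\Cc$ has the mighty Erd\H os-Hajnal property, then there is $C$ such that
$M_\Cc(\epsilon)\le2^{\epsilon^{-C}}$ for all $\epsilon\le1/2$.
\end{lemma}

\begin{proof}
Fix an integer $q\ge\max(2,1/\delta)$, and let $G\in\Cc$ have $n$ vertices. If
$n<4/\epsilon$, use singletons. Otherwise let $s$ be the largest power of $q$
with $s\le\epsilon n/4$. Split $V(G)$ into at most $4q/\epsilon$ sets of size $s$
and a remainder of size less than $s$.

Call $A\times B$ a \emph{square} if $A$ and $B$ are disjoint and their common
size is a power of $q$. The products of two distinct sets of size $s$ are squares,
and they cover all but at most $3sn\le\frac34\epsilon n^2$ ordered pairs. A square
of side $1$ is homogeneous. Any larger square can be cut into $q^2$ equal
squares, one of which is homogeneous. Cut all non-homogeneous squares in this
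way, and repeat for $t=\lceil q^2\ln(8/\epsilon)\rceil$ rounds. The remaining
non-homogeneous squares cover at most $(1-q^{-2})^tn^2\le\epsilon n^2/8$ pairs,
and there are at most $(4q/\epsilon)^2q^{2t}=\epsilon^{-O(1)}$ squares in all.

Take the partition generated by the sides of the squares. A product of two parts
that meets a homogeneous square is contained in it, so this partition is
$\epsilon$-nice.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:growth}]
If (c) fails, then $M_\Cc(1/4)$ is finite. As $\Cc$ is hereditary,
Lemmas~\ref{lem:pair} and~\ref{lem:upper} give the upper bound in (b).

For the lower bound we use twins, as in \cite{Terry}. Two vertices are
\emph{twins} if every other vertex is adjacent to both or to neither. All pairs
of twin classes are homogeneous, so (a) holds if the number of twin classes is
bounded on $\Cc$. Otherwise, for each $k$ take $k$ pairwise non-twin vertices in a
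graph of $\Cc$, and add a distinguishing vertex for each two of them. They induce
a graph on at most $k^2$ vertices. In a $k^{-4}$-nice partition of this graph all
pairs are homogeneous, so every part consists of twins. Thus
$M_\Cc(k^{-4})\ge k$.
\end{proof}

\part{Existence and size of homogeneous partitions}

\section{Rainbow trees in coherent bigraphs}\label{sec:rainbow}

Given pairwise disjoint vertex sets, called \emph{blocks}, a subgraph is
\emph{rainbow} if each of its vertices lies in a block and no two lie in the same
block. We need the main theorem of \cite{SSS} in the following rainbow form.

\begin{lemma}\label{lem:rainbow}
For every tree bigraph $T$ there is $K$ such that for every $w>0$ there is
$\epsilon>0$ with the following property. Let $G$ be an $\epsilon$-coherent
bigraph with blocks $A_1,\dots,A_K\subseteq X$ and $B_1,\dots,B_K\subseteq Y$,
each containing at least a $w$-fraction of its side. Then $G$ has a rainbow copy
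of $T$.
\end{lemma}

Rainbow copies are also what the method of \cite{CSSS,SSS} produces, and we do
not claim the lemma as new. We include a full proof, which is short when written
in an ultraproduct. The use of invariant blocks, of concavity (property $(*)$
below) and of extremal rooted trees comes from \cite{CSSS,SSS}. The moves in
Case~1 are modelled on \cite{LPSS}.

\begin{proof}
Let $b=|T|$. Let $Q_h$ be the rooted tree whose leaves are at depth $2h$ and whose
other vertices have $b$ children each. Let $R_0$ be a single vertex. To obtain
$R_{m+1}$, take $b+1$ copies of $R_m$, join a new vertex to their roots, and
choose one of these old roots as the root. Then $R_{m+1}$ contains $R_m$ with the
same root, and by induction $R_{bh}$ contains $Q_h$ with the same root. Hence
both $Q_b$ and $R_{b^2}$ contain $T$, on whichever side their root lies. We choose
integers $t\ll K'\ll K$, depending only on $T$, that are large enough for the
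steps below.

Suppose that the lemma fails for $K$ and some $w$, and take a $\frac1i$-coherent
counterexample for every $i$. Replacing each vertex by as many twins as there are
vertices on the other side, we may assume that both sides have the same size.
Let $G$ be a non-principal ultraproduct of these bigraphs, with sides of
non-standard size $n$. All sets below are internal, so finite greedy procedures
can be applied to them. A set $S$ is \emph{null} if $|S|/n$ is infinitesimal, and
\emph{positive} otherwise. The blocks are positive, there is no rainbow copy of
$T$, and:
\begin{enumerate}[(F1)]
\item the neighbourhood of every vertex is null;
\item any positive subset of $X$ is joined by an edge to any positive subset
of $Y$.
\end{enumerate}

A \emph{contraction} replaces each block by a positive subset of it. Consider the
following finitely many statements.
\begin{enumerate}[(P1)]
\item For a tree bigraph $S$ with at most $|R_{b^2}|$ vertices, with a linear
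order on each side, and index sets $I,J$ of the sizes of its sides: there is a
copy of $S$ whose vertices lie, in order, in the blocks $A_i$ $(i\in I)$ and
$B_j$ $(j\in J)$.
\item For an index set $I$ of size $2t+1$ with middle element $i$, and an index
$j$: there is $Z\subseteq B_j$ such that $A_i\cap N(Z)$ is positive and
$A_h\setminus N(Z)$ is positive for all $h\in I\setminus\{i\}$.
\item The statements (P2) with the two sides exchanged.
\end{enumerate}
A statement that holds after a contraction also holds before it. Pass to a
contraction in which as few statements as possible hold. Further contractions
then change none of them. By the product Ramsey theorem, we can keep $K'$ blocks
on each side so that the truth of each statement does not depend on the choice of
the indices. We renumber these blocks in order and discard the others.

\medskip\noindent\emph{Case 1: {\rm(P2)} or {\rm(P3)} holds.}
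By symmetry, assume (P2). A \emph{token} is a positive subset $P$ of a block,
together with a set $Z_P$ (its \emph{trunk}) and a rooted tree (its
\emph{shape}). We require that every $v\in P$ is the root of a rainbow copy of
the shape whose other vertices lie in $Z_P$. We maintain a family of tokens in
which different tokens, with their trunks, use different blocks, and every trunk
is anticomplete to all the other tokens and to their trunks. Initially the tokens
are the blocks $A_i$ and $B_i$ with $t<i\le2t$, with empty trunks.

Let $P$ and $P'$ be tokens on opposite sides. Suppose that $Z\subseteq P$ is such
that $P'\cap N(Z)$ is positive, and $P''\setminus N(Z)$ is positive for every
other token $P''$ on the side of $P'$. Then we can \emph{play $P$ onto $P'$}: we
discard $P$, replace $P'$ by $P'\cap N(Z)$, replace each $P''$ by
$P''\setminus N(Z)$, and add $Z\cup Z_P$ to the trunk of $P'$. All conditions are
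preserved, and the shape of $P$ becomes a new branch at the root of the shape of
$P'$.

By (P2), a token in $Y$ can be played onto any token in $X$ that we choose. A
token $P$ in $X$ can be played onto \emph{some} token in $Y$, if there is one.
Indeed, add the vertices of $P$ to $Z$ one at a time until $N(Z)$ contains a
third of some token. This happens by (F2), and by (F1) every token keeps a
positive part outside $N(Z)$.

We show by induction on $h$ that, for all $a$ and $c$, if there are enough tokens
at the start, then we can reach a position with $c$ tokens in $Y$ and with $a$
tokens in $X$ whose shapes contain $Q_h$ with the same root. This is clear for
$h=0$. For the step, put $c'=c+ab$, and first obtain $c'$ tokens in $Y$ and
$a+ab^2c'$ tokens in $X$ containing $Q_h$. Reserve $a$ of the latter, and repeat
the following $ab$ times. Play $bc'$ unreserved tokens of $X$, so that some token
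of $Y$ receives at least $b$ of them. Then play that token onto a reserved token.
We do this $b$ times for each reserved token, whose shape then contains
$Q_{h+1}$.

Let $t$ be the number of tokens needed on each side for $h=b$ and $a=c=1$. We
obtain a rainbow $Q_b$, a contradiction.

\medskip\noindent\emph{Case 2: {\rm(P2)} and {\rm(P3)} fail.}
Splitting a set according to the blocks, we get the following in every
contraction.
\begin{itemize}
\item[$(*)$] Let $Z$ be a subset of the union of the blocks, and let $D$ be a
block. If, on the side of $D$, there are $t$ blocks before $D$ and $t$ blocks
after $D$ that each have a positive part outside $N(Z)$, then $D\cap N(Z)$ is
null.
\end{itemize}
A rainbow rooted tree is \emph{left} (respectively \emph{right}) if its root lies
in the first (respectively last) of the blocks that it uses on the side of the
root. Together with the side of the root, this gives four \emph{kinds}. For each
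kind $\kappa$, let $m_\kappa<b^2$ be the largest $m$ for which there is a rainbow
$R_m$ of kind $\kappa$.

Call the first $t$ and the last $t$ blocks of each side \emph{outer}, and the
other blocks \emph{inner}. We perform $4t(2b+1)$ rounds, and give each round its
own set of inner blocks. Within a round, a \emph{gadget} consists of $4t$ trees,
namely $t$ copies of $R_{m_\kappa}$ of each kind $\kappa$, placed on fixed
pairwise distinct blocks of that round. We fix these blocks so that, on each side,
the $t$ roots of left trees come first, the $t$ roots of right trees come last,
and all non-root vertices come in between. By (P1), every contraction contains a
gadget. Hence a maximal family $\Gg$ of vertex-disjoint gadgets covers a positive
set. A vertex \emph{meets} a gadget if it has a neighbour in it. It meets the
gadget \emph{badly} if it has a neighbour in it that is not a root.

\begin{claim}\label{cl:gadget}
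For every positive subset $U$ of the union of the outer blocks, there is a gadget
in $\Gg$ such that fewer than half of the vertices of $U$ meeting it do so badly.
In particular, some vertex of $U$ meets this gadget.
\end{claim}

\begin{proof}
Suppose not. We build $S\subseteq U$ greedily. Let $\Gg'$ be the family of gadgets
met by no vertex of $S$, and suppose that $|\Gg'|\ge|\Gg|/2$. By (F2), some vertex
of $U$ meets a gadget of $\Gg'$. By assumption, at least half of the meetings
between $U$ and $\Gg'$ are bad. So some $u\in U$ meets at least one gadget of
$\Gg'$, and meets badly at least half of the gadgets of $\Gg'$ that it meets. Add
$u$ to $S$.

By (F1), each step removes an infinitesimal fraction of $\Gg$ from $\Gg'$. When
the process stops, at least a third of the gadgets are disjoint from $N(S)$, and
at least a quarter have a non-root vertex in $N(S)$. Thus every block of roots
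has a positive part outside $N(S)$, while some block of non-root vertices has a
positive part inside $N(S)$. This contradicts $(*)$.
\renewcommand{\qedsymbol}{$\lrcorner$}
\end{proof}

A round goes as follows. Start with $U$ equal to the union of the outer blocks.
Choose a gadget as in Claim~\ref{cl:gadget}, and delete from $U$ the vertices
meeting it. Repeat until the number of deleted vertices reaches a third of the
size of the smallest outer block. Let $Z$ be the union of the chosen gadgets. By
(F1), every outer block has a positive part outside $N(Z)$. So, by $(*)$, the set
$N(Z)$ meets every inner block in a null set. We remove these null sets, which
makes the gadgets of later rounds anticomplete to $Z$.

At least half of the deleted vertices meet one of the chosen gadgets without
meeting that gadget badly. Hence some outer block contains a positive set of such
vertices. We contract that block to this set, and say that it \emph{wins} the
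round.

Some outer block wins $2b+1$ rounds. Let $x$ be a vertex of what finally remains
of it. In each of these rounds we find a tree whose root is the only neighbour of
$x$ in that tree. These trees are pairwise anticomplete and use disjoint sets of
blocks. Their roots lie on the side opposite to $x$, so $b+1$ of them have the
same kind $\kappa$. Together with $x$ they form a rainbow $R_{m_\kappa+1}$, and
any of the $b+1$ roots can serve as its root. Choose the first of them if
$\kappa$ is a left kind, and the last one otherwise. The resulting tree has kind
$\kappa$, contrary to the definition of $m_\kappa$.
\end{proof}

\section{Regularity and non-regularity for finitely defined classes}\label{sec:fd}

The positive direction of Theorem~\ref{thm:fd} holds for all hereditary classes.
We use Theorem~\ref{thm:csss} to control the edges inside the two sides, and
Lemma~\ref{lem:rainbow} to control the edges between them.

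\begin{theorem}\label{thm:mighty}
Let $\Cc$ be a hereditary class that omits, for every $\tau$, a $\tau$-flip of
some forest. Then $\Cc$ has the mighty Erd\H os-Hajnal property.
\end{theorem}

\begin{proof}
Let $T$ be a tree bigraph containing copies of all these forests. Then no flip of
$T$ belongs to $\Cc$. In particular, $\Cc$ omits $T$ and its complement, so
Theorem~\ref{thm:csss} applies with some $\delta_0\le1/2$. Also, $\Cc$ omits a
bipartite, a co-bipartite and a split graph. By Theorem~\ref{thm:vc}, some bigraph
$H$ is not semi-induced in any member of $\Cc$. Let $K$ be given by
Lemma~\ref{lem:rainbow} for $T$, let $w=\delta_0^{2K}$, and let $\epsilon\le w$ be
given by that lemma. Let $\delta$ be given by Theorem~\ref{thm:ehp} for $H$ and
$\epsilon$.

Let $G\in\Cc$. Every set $S\subseteq V(G)$ with $|S|\ge1/w$ contains $K$ disjoint
sets of size at least $w|S|$ that are pairwise complete or pairwise anticomplete.
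To see this, apply Theorem~\ref{thm:csss} $2K$ times, each time putting aside one
set of the pair and continuing inside the other. Each set put aside is complete or
anticomplete to all later ones, and one of the two options occurs $K$ times.

Now let $A,B\subseteq V(G)$ be disjoint and non-empty. Take $X\subseteq A$ and
$Y\subseteq B$ as in Theorem~\ref{thm:ehp}. Let $G'$ be whichever of $G[X,Y]$ and
its bipartite complement is $\epsilon$-sparse, and suppose that $G'$ is
$\epsilon$-coherent. Then $|X|,|Y|>1/\epsilon$, since otherwise a single vertex
and its non-neighbours would violate coherence. So we can choose $K$ sets as
above in $X$, and $K$ such sets in $Y$, and use them as blocks. By
Lemma~\ref{lem:rainbow}, $G'$ has a rainbow copy of $T$. Each side of this copy is
a clique or an independent set of $G$. Thus $G$ contains an induced flip of $T$, a
contradiction.

Hence $G'$ is not $\epsilon$-coherent. This gives a homogeneous pair
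$A'\subseteq A$, $B'\subseteq B$ with $|A'|\ge\delta\epsilon|A|$ and
$|B'|\ge\delta\epsilon|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fd}]
Theorem~\ref{thm:mighty} and Lemma~\ref{lem:upper} give
(iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.

Suppose that (iii) fails for $\tau$. Let $g\ge4$ bound the number of vertices of
the graphs in $\mathcal F$. Then $\Cc$ contains the $\tau$-flip of every bigraph
of girth greater than $g$. We use the deletion method of Erd\H os \cite{Erdos}.
Take a random bigraph with sides of size $2n$ and edge probability
$p=n^{-1+1/(2g)}$. The expected number of cycles of length at most $g$ is
$O(\sqrt n)$. For $s=\lceil n^{1-1/(4g)}\rceil$, the probability that it has
anticomplete sets of size $s$ on opposite sides is at most
$(2n)^{2s}e^{-ps^2}=o(1)$. After deleting vertices, we obtain a bigraph with sides
of size $n$, girth greater than $g$, and no homogeneous pair of sets of size $s$
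on opposite sides. By Lemma~\ref{lem:pair}, every $\frac14$-nice partition of its
$\tau$-flip has at least $\sqrt{n/(2s)}$ parts. This proves the last statement of
the theorem, and with it (i)$\Rightarrow$(iii).
\end{proof}

\section{Partitions of random lifts}\label{sec:lifts}

An \emph{$N$-lift} of a graph $H$ has vertex set $V(H)\times[N]$. The set
$\{z\}\times[N]$ is the \emph{fibre} over $z$. For every edge of $H$ there is a
perfect matching between the two corresponding fibres, and there are no other
edges. In a \emph{random lift} \cite{AL} these matchings are uniform and
independent.

One matching can be made almost homogeneous with few parts, by cutting both of its
sides in the same way. The next lemma shows that doing so for many matchings at
once has a cost exponential in the average degree of $H$.

\begin{lemma}\label{lem:lift}
Let $H$ have $v$ vertices and $m\ge1$ edges, let $0<w<1/3$, and let
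$0<\epsilon<wm/v^2$. With probability tending to $1$ as $N\to\infty$, a random
$N$-lift of $H$ has the following property. If a graph $G$ on $V(H)\times[N]$
agrees with the lift between any two fibres over adjacent vertices, then every
$\epsilon$-nice partition of $G$ has at least $(3w)^{-m/(2v)}$ parts.
\end{lemma}

\begin{proof}
Let $K$ be the largest integer smaller than $(3w)^{-m/(2v)}$, and consider maps
$\chi\colon V(H)\times[N]\to[K]$. Fix a direction for every edge $e=zz'$ of $H$.
For $S\subseteq[K]^2$, let $W_e(\chi,S)$ be the set of pairs $(u,u')$ with $u$
over $z$, $u'$ over $z'$ and $(\chi(u),\chi(u'))\in S$. Call $e$ \emph{thin} for
$\chi$ if, for some $S$, the set $W_e(\chi,S)$ contains the matching of $e$ and
has size at most $wN^2$.

A fixed set of at most $wN^2$ pairs contains at most $(wN)^N$ perfect matchings.
Indeed, their number is at most the product of the row sizes, to which we apply
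the inequality of arithmetic and geometric means. So this set contains a random
matching with probability at most $(wN)^N/N!\le(3w)^N$. We sum over $\chi$, over
the set of thin edges and over their sets $S$. The probability that some $\chi$
has at least $m/2$ thin edges is at most
\[
K^{vN}\,2^{m}\,2^{K^2m}\,(3w)^{Nm/2},
\]
which tends to $0$ by the choice of $K$.

Assume that this event does not occur, and let $\chi$ describe a partition of $G$
into at most $K$ parts. Let $e=zz'$ be an edge that is not thin. Let $S$ be the
set of pairs of colours appearing on the matching of $e$, so that
$|W_e(\chi,S)|>wN^2$. Take $(u,u')\in W_e(\chi,S)$ such that $u$ is not the only
vertex of its colour in its fibre. This excludes at most $KN$ pairs. Some vertex
of colour $\chi(u')$ over $z'$ is adjacent to exactly one of the vertices of
colour $\chi(u)$ over $z$, and there are at least two of these. Hence the parts of
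$u$ and $u'$ form a non-homogeneous pair.

Counting both orders, at least $m(wN^2-KN)$ ordered pairs of vertices lie in
non-homogeneous pairs of parts. For large $N$ this exceeds $\epsilon(vN)^2$.
\end{proof}

We apply the lemma to a standard configuration \cite{Elekes}. Let $\Gamma_k$ be
the incidence graph of the points of $[k]\times[2k^2]$ and the lines $y=ax+b$
with $a\in[k]$ and $b\in[k^2]$. It has $3k^3$ vertices and contains no $4$-cycle.
Each of its $k^3$ lines has degree $k$.

\section{Intermediate growth for nowhere dense classes}\label{sec:nd}

In this section we prove the second part of Theorem~\ref{thm:growth}. For
$k\ge3$, put $d_k=\lfloor f(\sqrt k)\rfloor$, so that $1\le d_k\le\sqrt k$.

\begin{lemma}\label{lem:base}
There is a spanning subgraph $H_k$ of $\Gamma_k$ in which every line has degree
$d_k$ and, for every $s\ge1$, any $s$ vertices span at most $20f(s^2)s$ edges.
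\end{lemma}

\begin{proof}
For each line keep a uniformly random set of $d_k$ of its edges. If $s>k^{1/4}$,
then $s$ vertices span at most $d_ks\le f(s^2)s$ edges. Any $j$ given edges are
all kept with probability at most $k^{-j/2}$. So the probability that some set of
$s\le k^{1/4}$ vertices spans at least $20s$ edges is at most
\[
\sum_{1\le s\le k^{1/4}}(3k^3)^s\binom{s^2}{20s}k^{-10s}
\le\sum_{s\ge1}(3k^3\cdot k^5\cdot k^{-10})^s<1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hash}
There is $C$ such that, for all sufficiently small $\epsilon$, every subgraph $G$
of a lift of one of the graphs $H_k$ has a $3\epsilon$-nice partition with at most
$(1/\epsilon)^{Cf(\epsilon^{-C})}$ parts.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices, and let $\phi\colon V(G)\to V(H_k)$ be the projection.
Let $G^*$ be the graph on $V(G)$ in which $u$ and $u'$ are adjacent when $\phi(u)$
and $\phi(u')$ are adjacent in $\Gamma_k$. It contains $G$, and it is
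semi-algebraic of bounded complexity. By Theorem~\ref{thm:sa}, $G^*$ has an
$\epsilon$-nice partition $\mathcal P$ with at most $r=\epsilon^{-O(1)}$ parts. We
may assume that no part contains both a vertex over a point and a vertex over a
line.

Let $W_0$ be the set of vertices $z$ such that $\phi(P)=\{z\}$ for some
$P\in\mathcal P$. If two parts are complete to each other in $G^*$, then one of
them projects to a single vertex, because $\Gamma_k$ has no $4$-cycle. Therefore
every edge of $G$ lying in a $G^*$-homogeneous pair of parts has an end over
$W_0$.

Put $D=\lceil20f(4r^2)\rceil$. By Lemma~\ref{lem:base}, any $s\le2r$ vertices of
$H_k$ span at most $Ds$ edges. Starting from $W_0$, repeatedly add a vertex with
more than $2D$ neighbours in the current set. After $r$ additions we would have at
most $2r$ vertices spanning more than $2Dr$ edges. So the process ends with a set
$W$ of size less than $2r$. The graph $H_k[W]$ is $2D$-degenerate, and every other
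vertex has at most $2D$ neighbours in $W$. We can thus orient the edges of $H_k$
that meet $W$ so that all heads lie in $W$ and all out-degrees are at most $2D$.
Orient the corresponding edges of $G$ in the same way. Out-degrees in $G$ are also
at most $2D$.

Let $q=\lceil2/\epsilon\rceil$, and choose $h\colon V(G)\to[q]$ uniformly at
random. Call an ordered pair $(u,u')$ \emph{suspicious} if $u$ has an
out-neighbour $u''$ with $\phi(u'')=\phi(u')$ and $h(u'')=h(u')$. There is at most
one candidate for $u''$, since $u$ has at most one neighbour in each fibre. The
case $u''=u'$ accounts for at most $2Dn$ pairs. Hence we can fix $h$ so that there
are at most $2Dn+n^2/q$ suspicious pairs.

Label each vertex $u$ by its part in $\mathcal P$, by $h(u)$, by $\phi(u)$ if
$\phi(u)\in W$, and by the set of pairs $(\phi(u''),h(u''))$ over its
out-neighbours $u''$. There are at most $(2rq)^{2D+2}$ labels, and we partition
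$V(G)$ according to them.

Consider a non-homogeneous pair of label classes $U,U'$ inside a
$G^*$-homogeneous pair of $\mathcal P$. It contains an edge of $G$, and this edge
is oriented, say from $U$ to $U'$. Then $\phi$ and $h$ are constant on $U'$, and
every vertex of $U$ has an out-neighbour with these values of $\phi$ and $h$. So
all pairs in $U\times U'$ are suspicious. It follows that fewer than
\[
\epsilon n^2+2(2Dn+n^2/q)
\]
ordered pairs lie in non-homogeneous pairs of classes. This is at most
$3\epsilon n^2$ if $n\ge4D/\epsilon$. For smaller $n$ we use singletons. In both
cases there are at most $(2rq)^{2D+2}$ parts, which is a bound of the required
form.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:growth}]
Fix $k\ge3$. Apply Lemma~\ref{lem:lift} to $H_k$, with $v=3k^3$, $m=d_kk^3$ and
$w=1/(3k)$. With probability tending to $1$, every $\frac1{30k^4}$-nice partition
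of a random $N$-lift of $H_k$ has at least $k^{d_k/6}$ parts. For $N\ge2k$ and
$\ell\le k$, the expected number of $\ell$-cycles in the lift is at most
$(vN)^\ell(N-\ell)^{-\ell}\le(2v)^\ell$. So, for large $N$, we can choose a lift
with the above property and delete a set $R$ of at most $\sqrt N$ vertices to
obtain a graph $G_k$ of girth greater than $k$.

If $N$ is large, adding $R$ as a new part to a $\frac1{60k^4}$-nice partition of
$G_k$ gives a $\frac1{30k^4}$-nice partition of the lift. Hence every
$\frac1{60k^4}$-nice partition of $G_k$ has at least $k^{d_k/6}-1$ parts.

Let $\Cc$ be the class of all subgraphs of the graphs $G_k$. It is monotone. It is
nowhere dense, since only finitely many $G_k$ contain a cycle of any given length.
Lemma~\ref{lem:hash} gives the upper bound on $M_\Cc$. For small $\epsilon$, take
$k=\lfloor(60\epsilon)^{-1/4}\rfloor\ge\epsilon^{-1/5}$. Then
$d_k\ge f(\epsilon^{-1/10})/2$, and so
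\[
M_\Cc(\epsilon)\ge(1/\epsilon)^{f(\epsilon^{-1/10})/60}-1.\qedhere
\]
\end{proof}

\section{Exponential growth with an excluded tree}\label{sec:tree}

A lift of $\Gamma_k$ contains large induced trees. We destroy them by filling in
the non-incident pairs according to the position of the point relative to the
line. The freedom to modify such a configuration at its incidences is also used in
\cite{FPSenum} to count intersection graphs of pseudo-segments.

Apply a small shear to the configuration of $\Gamma_k$, so that the points have
distinct abscissas and no line is vertical. Given a lift of $\Gamma_k$, let $X$
and $Y$ be the sets of vertices over points and over lines. Two vertices adjacent
in the lift are said to be \emph{matched}. Let $G$ be the bigraph in which a
vertex over a point $p$ is adjacent to a vertex over a line $\ell$ if they are
matched or if $p$ lies strictly above $\ell$.

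\begin{lemma}\label{lem:notree}
Neither $T^*$ nor its bipartite complement is a semi-induced subgraph of $G$.
\end{lemma}

\begin{proof}
Both of these bipartite graphs are connected, so a semi-induced copy would have
one side in $X$ and the other in $Y$. It is therefore enough to rule out an
induced $T^*$ in $G'$, where $G'$ is $G$ or its bipartite complement. Suppose that
there is one. Below, adjacency refers to $G'$. For a vertex over $p$ and a vertex
over $\ell$, adjacency forces $p$ into one closed half-plane bounded by $\ell$, and
non-adjacency forces $p$ into the other. Whether the first one is the upper
half-plane depends only on $G'$.

\begin{claim}\label{cl:inj}
A vertex of $T^*$ at distance at most $4$ from the centre shares its fibre with no
other vertex of $T^*$.
\end{claim}

\begin{proof}
Suppose that such a vertex $y$ and another vertex $y'$ of $T^*$ lie over the same
line $\ell$. In $T^*$, the vertex $y$ has three neighbours $x_1,x_2,x_3$ that are
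not adjacent to $y'$. As they distinguish $y$ from $y'$, their points lie on
$\ell$. They are all matched to the same vertex $z$, where $z=y$ if $G'=G$ and
$z=y'$ otherwise. Hence their points $p_1,p_2,p_3$ are distinct, and we may assume
that $p_2$ is the middle one.

The vertex $x_2$ has a neighbour $y''\notin\{y,y'\}$ in $T^*$, and $y''$ is
adjacent to neither $x_1$ nor $x_3$. So the line of $y''$ has $p_2$ in one closed
half-plane and $p_1,p_3$ in the other. This line must be $\ell$. As $y''$
distinguishes $x_1$ from $x_2$, one of them is matched to $y''$. But both are
matched to $z\neq y''$, which lies in the same fibre as $y''$, a contradiction.

The argument for two vertices over the same point $p$ is dual. We obtain three
distinct lines through $p$, which we order by slope. The height of a fixed point
above a line through $p$ is an affine function of the slope. So $p$ is the only
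point that lies weakly on one side of the middle line and weakly on the other side
of the two others, and we conclude as before.
\renewcommand{\qedsymbol}{$\lrcorner$}
\end{proof}

Choose $y_0\in Y$ in $T^*$ at distance at most $1$ from the centre, and three paths
$y_0x_iy_ix_i'$ ($i=1,2,3$) in $T^*$ that share only $y_0$. By
Claim~\ref{cl:inj}, these ten vertices lie over distinct points and lines. Order
the six vertices $x_i,x_i'$ by abscissa. For $j\neq j'$, there are no three of
them such that the first and the third are adjacent to $y_j$ but not to $y_{j'}$,
while the second is adjacent to $y_{j'}$ but not to $y_j$. Otherwise the
difference of the affine functions defining the two lines would weakly alternate
in sign at three distinct abscissas, and the lines would coincide. (This is the
ABA-free property of half-planes, see \cite{KP}.)

Applied to $y_1,y_2,y_3$, this shows that the three pairs $\{x_i,x_i'\}$ occupy
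disjoint intervals of the order. Say that $\{x_2,x_2'\}$ is the middle pair. Then
$x_1,x_2',x_3$ form a forbidden triple for $y_0$ and $y_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The class $\Cc$ omits every flip of $T^*$, so the upper bound follows from
Theorem~\ref{thm:mighty} and Lemma~\ref{lem:upper}.

For the lower bound, let $k=\lfloor(60\epsilon)^{-1/2}\rfloor$, and build $G$ from
a random $N$-lift of $\Gamma_k$ with $N$ large. By Lemma~\ref{lem:notree} we have
$G\in\Cc$, and $G$ agrees with the lift between the fibres over any incident point
and line. Apply Lemma~\ref{lem:lift} with $v=3k^3$, $m=k^4$ and $w=1/6$, noting
that $\epsilon<1/(54k^2)=wm/v^2$. We get $M_\Cc(\epsilon)\ge2^{k/6}$, which is at
least $2^{\epsilon^{-1/2}/50}$ for small $\epsilon$.
\end{proof}

\section*{Conclusion}

For finitely defined classes, flips of sparse expanders of large girth, like the
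expanders used in \cite{JNOS}, are the only obstruction to homogeneous partitions.
The polynomial size of these partitions in the distal case is a separate
phenomenon. It follows neither from their existence, nor from nowhere denseness
together with their existence, nor from the exclusion of a tree and its bipartite
complement. We have not determined where polynomial growth ends among finitely
defined classes, and our classification does not cover hypergraphs.

\begin{problem}
For which finite sets of forbidden induced subgraphs is $M_\Cc$ polynomial? Can a
finitely defined class have growth strictly between polynomial and exponential?
\end{problem}

\begin{problem}
Which finitely defined classes of $3$-uniform hypergraphs admit bounded partitions
in which almost all triples of parts are homogeneous?
\end{problem}

\end{document}
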